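\documentclass[11pt]{amsart}

\usepackage{mathtools, amssymb, amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
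\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}

\title{A sharp sparsity threshold for eigenfunction triple products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed Riemannian manifold is known to be flat if it has a Laplace eigenbasis in which all pairwise products have a uniformly bounded number of terms. We determine how fast this number may grow without losing the conclusion. Let $N_i$ be the largest number of terms in a product involving the $i$th basis element, and let $\lambda_i$ be its eigenvalue. We prove that a manifold is flat if and only if it has an eigenbasis with $N_i=o(\sqrt{\lambda_i})$, and that it is enough to know this along a set of indices of positive density. The rate is optimal in every dimension $n\geq2$. When the universal cover has no Euclidean factor, we prove that $N_i\geq c\sqrt{\lambda_i}$ for every element of every eigenbasis.
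\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $(M,g)$ is a smooth Riemannian manifold of dimension $n\geq 2$, closed and connected, with Laplacian $\Delta\geq 0$. By an \emph{eigenbasis} we mean an orthonormal basis $\{\phi_i\}_{i=0}^\infty$ of $L^2(M)$, real or complex, with $\Delta\phi_i=\lambda_i\phi_i$ and $\lambda_0\leq\lambda_1\leq\cdots$. Its \emph{triple product constants} are the coefficients in the expansions
\[
    \phi_i\phi_j=\sum_k c_{ijk}\,\phi_k .
\]

Schildkraut and Speciel \cite{SS} asked what the vanishing of most of these constants says about $g$. They call $\{\phi_i\}$ an \emph{$N$-product eigenbasis} if each such expansion has at most $N$ terms, and they prove that flat tori are the only manifolds with a real $2$-product eigenbasis \cite[Theorem~1.5]{SS}. Greilhuber and Speciel \cite[Theorem~B]{GS} then showed that an $N$-product eigenbasis forces flatness for any fixed $N$. In this paper we let the number of terms grow with the eigenvalue, and we find the exact rate at which curvature becomes possible.

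\begin{defn}
The \emph{product degree} of the basis element $\phi_i$ is
\[
    N_i=\sup_j\,\#\{k : c_{ijk}\neq 0\}\in\{1,2,\dots,\infty\}.
\]
\end{defn}

\noindent For a real basis, $N_i$ is the maximum degree of the auxiliary graph attached to $\phi_i$ in \cite[Section~5]{SS}. An $N$-product eigenbasis is one with $\sup_iN_i\leq N$. Our main result is the following.

\begin{theorem}
\label{thm:main}
$(M,g)$ admits an eigenbasis with $N_i=o(\sqrt{\lambda_i})$ if and only if it is flat.
\end{theorem}

\noindent The rate cannot be improved, since in each dimension there is a non-flat manifold with $N_i\leq 2\sqrt{\lambda_i}+1$ for all $i$ (Example~\ref{ex:sphere}). As flat manifolds have $N$-product eigenbases, the theorem exhibits a gap: if the product degrees can be made $o(\sqrt{\lambda_i})$, then they can be made bounded.

We prove more than this. Our lower bounds hold for the smaller quantity
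\[
    L_i=\limsup_{j\to\infty}\,\#\{\lambda_k : c_{ijk}\neq 0\}\leq N_i,
\]
which counts eigenspaces instead of basis elements, and they hold for most indices.

\begin{theorem}
\label{thm:density}
Suppose that $(M,g)$ is not flat. For each $\delta>0$ there is a constant $c=c(M,g,\delta)>0$ such that, in every eigenbasis, the set $\{i : L_i\leq c\sqrt{\lambda_i}\}$ has upper density at most $\delta$.
\end{theorem}

\noindent In particular, flatness follows once $L_i=o(\sqrt{\lambda_i})$ along a set of indices of positive upper density, with no assumption on the other product degrees. Some exceptional indices must be allowed, because the characters of a circle factor have product degree one. Our second main result shows that exceptions can only occur in the presence of a local Euclidean factor.

\begin{theorem}
\label{thm:every}
Suppose that the universal cover of $(M,g)$ has no nonzero parallel vector field. Then there is a constant $c=c(M,g)>0$ such that, in every eigenbasis,
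\[
    N_i\geq L_i\geq c\sqrt{\lambda_i}\qquad\text{for all } i.
\]
\end{theorem}

\noindent By de Rham's theorem, the hypothesis says that the universal cover does not split off a line. It holds if $\pi_1(M)$ is finite, if the Ricci tensor is nondegenerate at one point, or if $M$ is a non-flat surface.

The proofs have three stages. The starting point, which is due to Greilhuber and Speciel, is that $\phi_i$ restricts on each geodesic to a sum of at most $L_i$ exponentials. In Section~\ref{sec:order} we show that the amplitudes in such a sum are polynomials in a fixed list of algebraic functions of the initial velocity, with degree less than the number of exponentials. In Section~\ref{sec:flat} we turn this degree bound into an inequality $\norm{X\phi_i}_{L^2}\leq CL_i$ for certain vector fields $X$. A computation with Jacobi fields shows that these fields exist whenever $M$ is not flat, and Theorems~\ref{thm:main} and~\ref{thm:density} follow. In Section~\ref{sec:every} we prove Theorem~\ref{thm:every} by showing that either the inequality spreads to all directions through Lie brackets, or the universal cover splits.

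\subsection{Future work}

The quantity $L_i$ involves products $\phi_i\phi_j$ with $j$ arbitrarily large, and our argument needs them. We do not know whether the same threshold holds when both factors are confined to a common spectral range.

\begin{prob}
Suppose that the products $\phi_i\phi_j$ with $\lambda_i,\lambda_j\leq\lambda$ have $o(\sqrt\lambda)$ terms, uniformly as $\lambda\to\infty$. Must $M$ be flat?
\end{prob}

We also do not classify the manifolds on which all products of eigenfunctions have finite expansions, as asked in \cite[Question~3]{LMR} and \cite[Problem~1.12]{SS}. The structure found in Section~\ref{sec:order} may help with the following special case of \cite[Open problem~2]{GS}.

\begin{prob}
Must a surface with an eigenbasis in which every $N_i$ is finite have constant curvature?
\end{prob}

\section{Background and Examples}
\label{sec:examples}

Most work on triple product constants concerns their size. Exponential decay was proved by Sarnak \cite{Sarnak} on hyperbolic manifolds and by Zelditch \cite{Zelditch} for real-analytic metrics. For smooth metrics, Lu, Sogge, and Steinerberger \cite{LSS} and Wyman \cite{Wyman} describe where the $\ell^2$ mass of the constants lies.

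The inverse problem for their support was taken up in \cite{SS} and \cite{GS}. The argument of \cite{SS} extracts affine phase functions from a $2$-product eigenbasis. The paper \cite{GS} is the closest to ours. It restricts eigenfunctions to geodesics, builds a torus action on an open subset of the unit sphere bundle, and deduces flatness by semiclassical analysis. It also allows one to count eigenspaces \cite[Theorem~2.2]{GS}, with a bound that is uniform in both factors. We take the restriction to geodesics from \cite{GS} (Lemma~\ref{lem:geodesic} below), and the map $\Psi$ of Section~\ref{sec:order} is a relative of their torus action. What we add is control that is linear in the number of terms, together with its geometric consequences.

The following examples show that our theorems are sharp.

\begin{exa}[Flat manifolds]
\label{ex:flat}
If $M$ is flat with holonomy group $H$, averaging the characters of a covering torus over $H$ leads to a real eigenbasis with $N_i\leq4\abs{H}$ for all $i$ \cite[Proposition~1.7]{SS}.
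\end{exa}

\begin{exa}[A sphere times a torus]
\label{ex:sphere}
On $\mathbb S^2\times\mathbb T^{n-2}$, take the basis of products of spherical harmonics $Y_{l,m}$ with characters of the flat torus. By the Clebsch--Gordan rule, $Y_{l,m}Y_{l',m'}$ is a combination of the $Y_{l'',m+m'}$ with $\abs{l''-l'}\leq l$. If $\phi_i$ has spherical degree $l$, it follows that
\[
    N_i\leq 2l+1\leq 2\sqrt{\lambda_i}+1.
\]
Passing to real and imaginary parts costs a factor of at most $8$. Hence $o$ cannot be replaced by $O$ in Theorem~\ref{thm:main}, and the case $n=2$ shows that the rate in Theorem~\ref{thm:every} is optimal. When $n\geq3$, the indices with $2l+1\leq c\sqrt{\lambda_i}$ have positive density for each $c>0$, so one cannot take $\delta=0$ in Theorem~\ref{thm:density}.
\end{exa}

\begin{exa}[Circle factors]
In a product basis on $M'\times\mathbb S^1$, each character of the circle has product degree $1$, whatever the closed manifold $M'$. The hypothesis of Theorem~\ref{thm:every} therefore cannot be weakened to non-flatness.
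\end{exa}

\section{Functions of Finite Order Along Geodesics}
\label{sec:order}

An \emph{exponential sum} is a finite sum $\sum_a c_ae^{\ii\omega_at}$ with distinct real \emph{frequencies} $\omega_a$ and nonzero complex \emph{amplitudes} $c_a$.

\begin{defn}
The \emph{order} $\ord f$ of $f\in C^\infty(M)$ is the least $N$ such that, for every geodesic $\gamma\colon\R\to M$, the function $f\circ\gamma$ is an exponential sum with at most $N$ terms. We write $\cF$ for the vector space of real-valued functions of finite order.
\end{defn}

\noindent The real and imaginary parts of a function of order $N$ have order at most $2N$. Whenever we estimate a function $f\in\cF$, we take $f\neq0$ and write $N=\ord f\geq1$. Constants denoted by $C$ may change from line to line, but they never depend on $f$.

We use two standard facts, for which see \cite[Chapters~5 and~15]{Zworski}. First, every subsequence of an eigenbasis has a further subsequence with a semiclassical measure, which is a probability measure on $S^*M$ invariant under the geodesic flow. Second, for a pseudodifferential operator $A$ of order zero, the local Weyl law states that
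\begin{equation}
\label{eq:weyl}
    \frac1m\sum_{j<m}\norm{A\phi_j}_{L^2}^2\longrightarrow\int_{S^*M}\abs{\sigma(A)}^2,
\end{equation}
where the integral is taken against the Liouville probability measure. It follows from \eqref{eq:weyl} that the supports of the semiclassical measures have dense union.

The next lemma is \cite[Proposition~3.2]{GS}, with a limit superior in place of a supremum. We include a short proof.

\begin{lemma}
\label{lem:geodesic}
In any eigenbasis, $\ord\phi_i\leq L_i$.
\end{lemma}

\begin{proof}
Put $f=\phi_i$ and assume $L_i<\infty$. For large $j$ there is a polynomial $Q_j$ of degree at most $L_i$, whose largest coefficient has modulus one, such that
\[
    Q_j\bigg(\frac{\Delta-\lambda_j}{2\sqrt{\lambda_j}}\bigg)(f\phi_j)=0.
\]
Let $D_0$ be multiplication by $f$ and $D_{m+1}=[\Delta,D_m]$, so that $(\Delta-\lambda_j)^m(f\phi_j)=D_m\phi_j$. The operator $D_m$ has order $m$ and principal symbol $(-2\ii\mathbf X)^mf$, where $\mathbf X$ generates the geodesic flow. Take a subsequence with semiclassical measure $\mu$, and refine it so that $Q_j\to Q\neq0$. In the limit we get $\int\abs{Q(-\ii\mathbf X)f}^2\,d\mu=0$.

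Thus, along each geodesic in the support of $\mu$, the function $f$ solves a nontrivial linear differential equation with constant coefficients and of order at most $L_i$. Normalizing coefficients shows that this property passes to limits of geodesics, so every geodesic has it. A bounded solution of such an equation is an exponential sum with at most $L_i$ terms.
\end{proof}

We now study how these sums vary among the geodesics through one point. Call $\xi\in T_xM$ \emph{regular for $f$} if the number of frequencies of $t\mapsto f(\exp_xt\xi)$ attains its maximum over $T_xM$ at $\xi$.

\begin{lemma}
\label{lem:algebraic}
Let $f\in\cF$ and $x\in M$. The regular vectors in $T_xM$ form the complement of the zero set of a nonzero polynomial. Near each of them, the frequencies and amplitudes are real-analytic and algebraic functions of $\xi$. Moreover, $f\circ\exp_x$ extends to an entire function on $T_xM\otimes\C$.
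\end{lemma}

\begin{proof}
The function $p_m(\xi)=\partial_t^mf(\exp_xt\xi)|_{t=0}$ is a homogeneous polynomial of degree $m$, and at each $\xi$ it equals $\sum_ac_a(\ii\omega_a)^m$. Let $d$ be the maximal number of frequencies. By the Vandermonde factorization, the rank of the Hankel matrix $(p_{l+m}(\xi))_{0\leq l,m<d}$ is the number of frequencies at $\xi$. So $\xi$ is regular exactly when this matrix is invertible. In that case the coefficients of $\prod_a(z-\ii\omega_a)=z^d+\sum_{m<d}b_mz^m$ are determined by
\[
    \sum_{m<d}b_m\,p_{l+m}(\xi)=-p_{l+d}(\xi),\qquad 0\leq l<d,
\]
and are rational in $\xi$. The roots are simple, so the $\omega_a$ are locally analytic and algebraic. The same holds for the $c_a$, which solve a Vandermonde system.

On a small closed cube of regular vectors we now have $\abs{p_m}\leq K^{m+1}$ for some $K$. Chebyshev's bound for a polynomial outside an interval, applied in each variable, gives the same estimate on the complex unit ball with a larger $K$. By homogeneity, $\sum_mp_m/m!$ is entire. It agrees with $f\circ\exp_x$ on each real line through the origin.
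\end{proof}

The functions in $\cF$ need not separate points, so we work with as many coordinates as they provide. Let
\[
    r=\max_{x\in M}\,\dim\{df_x : f\in\cF\}.
\]
If $r=0$, then $L_i=\infty$ for all $i\geq1$ and our lower bounds are trivial. Assume $r\geq1$, and fix a map $\Phi\colon M\to\R^r$ with components in $\cF$ for which the open set
\[
    M_0=\{x\in M : d\Phi_x\text{ has rank }r\}
\]
is nonempty. For $x\in M_0$, the analytic map $\Phi\circ\exp_x$ has rank $r$ at the origin, and hence almost everywhere. Since $\exp_x$ is smooth and onto, $M_0$ has full measure.

Each $y\in M_0$ has a small neighborhood $O_y$ with coordinates $(u,u')$ ranging over a product of balls $U_y\times U'_y$, in which $u=\Phi$ and $y$ is the center. By the maximality of $r$, every $f\in\cF$ is independent of $u'$, so that
\[
    f=F_y\circ\Phi\quad\text{on }O_y.
\]
We can compute $F_y$ by composing $f\circ\exp_y$ with an analytic local right inverse of $\Phi\circ\exp_y$. After shrinking $U_y$, Lemma~\ref{lem:algebraic} therefore shows that $F_y$ is holomorphic on a complex ball $\cU_y$, with $\cU_y\cap\R^r=U_y$, which \emph{does not depend on $f$}. For $y'\in O_y$, the functions $F_{y'}$ and $F_y$ agree near $\Phi(y')$.

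Now fix $x\in M_0$ and a vector $\xi_0\in T_xM$ which is regular for every component of $\Phi$. On a small ball $B$ around $\xi_0$, the frequencies of these components are analytic functions. Choose a basis $w=(w_1,\dots,w_\rho)$ of their span over $\Q$. Then
\begin{equation}
\label{eq:Psi}
    \Phi(\exp_xt\xi)=\Psi(tw(\xi),\xi),\qquad\text{where}\quad\Psi(\theta,\xi)=\sum_kv_k(\xi)\,e^{\ii k\cdot\theta},
\end{equation}
and $k$ runs over a finite subset of $\Q^\rho$. Let $v(\xi)$ be the list of all entries of the vectors $v_k(\xi)\in\C^r$. We take $B$ so small that $v$ is holomorphic on the complex ball $\cB$ with the same center and radius. The following proposition is the source of the linear dependence on $N$ in all our estimates.

\begin{prop}
\label{prop:degree}
The map $\Psi$ is real on $\R^\rho\times B$. For each $f\in\cF$ there is a holomorphic function $G$ on $\C^\rho\times\cB$ with the following properties.
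\begin{enumerate}[(a)]
    \item $\abs{G}\leq\norm{f}_\infty$ on $\R^\rho\times B$.
    \item For each $\theta\in\C^\rho$, the function $G(\theta,\cdot)$ is a polynomial in $v$ of degree less than $N$.
    \item If $\Phi\circ\exp_x$ has rank $r$ at $\xi\in B$, and $y=\exp_x\xi$, then $G=F_y\circ\Psi$ near $(w(\xi),\xi)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a ball $B'\subset B$ of vectors regular for $f$, on which its frequencies and amplitudes are analytic. Extend $w$ to a basis $(w,w')$ of the span over $\Q$ of $w$ and these frequencies. For $\xi\in B'$ we can write
\begin{equation}
\label{eq:G}
    f(\exp_xt\xi)=G(tw(\xi),tw'(\xi),\xi),\qquad G(\theta,\theta',\xi)=\sum_{(k,k')\in S}c_{k,k'}(\xi)\,e^{\ii(k\cdot\theta+k'\cdot\theta')},
\end{equation}
where $S$ is a set of at most $N$ rational vectors.

For almost every $\xi\in B'$, the entries of $(w(\xi),w'(\xi))$ are linearly independent over $\Q$. By Kronecker's theorem and continuity, the map $(\Psi,G)$ sends every real point $(\theta,\theta',\xi)$ with $\xi\in B'$ into the compact set $(\Phi,f)(M)\subset\R^{r+1}$. This set has measure zero by Sard's theorem, because $(\Phi,f)$ has rank at most $r$ everywhere. Hence $(\Psi,G)$ also has rank at most $r$ everywhere.

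Suppose that $t\neq0$, that $\xi\in B'$, and that $\Phi\circ\exp_x$ has rank $r$ at $t\xi$. By \eqref{eq:Psi}, the restriction of $\Psi$ to the graph of $(tw,tw')$ is already a submersion at the point above $\xi$. Near that point, $G$ is therefore a function of $\Psi$, and this function is determined by the values on the graph. By \eqref{eq:G},
\begin{equation}
\label{eq:factor}
    G=F_{\exp_xt\xi}\circ\Psi\qquad\text{near }(tw(\xi),tw'(\xi),\xi).
\end{equation}

Since $\Psi(0,\xi)=\Phi(x)$, the function $F_x\circ\Psi$ is analytic on a ball around $(0,0,\xi)$. Taking $t$ small in \eqref{eq:factor} shows that it equals $G$ on an open subset of this ball, and so on all of it. In particular, $G$ does not depend on $\theta'$. Thus all $k'$ vanish, and we drop them from the notation. For $k\in S$, choose a product $Q_k$ of $\abs S-1$ affine functions such that $Q_k(\ii l)=\delta_{kl}$ for $l\in S$. Then
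\[
    c_k(\xi)=Q_k(\partial_\theta)\big[F_x(\Psi(\theta,\xi))\big]\Big|_{\theta=0}.
\]
Expand the right side by the chain rule. The derivatives of $F_x$ are evaluated at the fixed point $\Phi(x)$, and each $\theta$-derivative of $\Psi$ at $\theta=0$ is linear in $v(\xi)$. So $c_k$ is a polynomial in $v$ of degree less than $N$. This extends $G$ to $\C^\rho\times\cB$ and proves (b).

By analyticity, \eqref{eq:G} now holds for all $\xi\in B$. The two paragraphs following \eqref{eq:G} therefore apply with $B$ in place of $B'$. They give the reality of $\Psi$, (a), and (c).
\end{proof}

To use the degree bound we need a Bernstein--Walsh inequality on algebraic varieties.

\begin{theorem}[Sadullaev \cite{Sadullaev}; see also {\cite[Section~7]{BLPW}}]
Let $Y\subset\C^m$ be an irreducible algebraic variety, and let $K,K'\subset Y$ be compact, with $K'$ not pluripolar in $Y$. There is a constant $C$ such that $\sup_K\abs P\leq C^{\deg P}\sup_{K'}\abs P$ for every polynomial $P$.
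\end{theorem}

Since $v$ is algebraic, the Zariski closure $Y$ of its graph over $\cB$ is irreducible of dimension $n$, and the graph is open in $Y$ away from the singular locus of $Y$. Neither a real nor a complex $n$-dimensional ball is pluripolar in $\C^n$. Hence, if $K\subset\cB$ is compact and $K'$ is a closed real ball in $B$ or a closed complex ball in $\cB$, Proposition~\ref{prop:degree}(b) gives
\begin{equation}
\label{eq:BW}
    \sup_{\xi\in K}\abs{G(\theta,\xi)}\leq C^N\sup_{\xi\in K'}\abs{G(\theta,\xi)}\qquad\text{for all }\theta\in\C^\rho\text{ and }f\in\cF.
\end{equation}

\section{Deducing Flatness From Sublinear Product Degrees}
\label{sec:flat}

Inequality \eqref{eq:BW} says that $f$ behaves like a polynomial of degree $O(N)$ along the curves obtained by moving $\xi$ with $\theta$ held fixed. We record this property in Definition~\ref{def:tame}, identify the directions of these curves in Proposition~\ref{prop:span}, and bound the derivative of $f$ along them in Proposition~\ref{prop:bernstein}.

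Fix $y\in M_0$. For $z,z'\in\cU_y$, write $z\preceq z'$ if for every neighborhood $W'$ of $z'$ there are a neighborhood $W$ of $z$ and a constant $C$ such that
\[
    \sup_W\abs{F_y}\leq C^N\sup_{W'}\abs{F_y}\qquad\text{for all }f\in\cF.
\]
This relation is reflexive and transitive.

\begin{defn}
\label{def:tame}
Let $V$ be a real-analytic vector field defined near $\Phi(y)$ in $\R^r$, with complexified flow $e^{sV}$. We call $V$ \emph{tame at $y$} if there are $\epsilon,C>0$ such that the following hold for all $s\in\C$ and $z\in\C^r$ with $\abs s<\epsilon$ and $\abs{z-\Phi(y)}<\epsilon$.
\begin{enumerate}
    \item[(T1)] If $z$ is real, then $\abs{F_y(e^{sV}z)}\leq C^N\norm f_\infty$ for all $f\in\cF$.
    \item[(T2)] $e^{sV}z\preceq z$.
\end{enumerate}
\end{defn}

\noindent A field which is tame at $y$ is tame at all nearby points. Condition (T2) will not be needed until Section~\ref{sec:every}.

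Call $(x,\xi)\in TM$ \emph{admissible} if $x\in M_0$, the vector $\xi$ is regular for every component of $\Phi$, and $\Phi\circ\exp_x$ has rank $r$ at $\xi$. For $\eta\in T_xM$, we write $\partial_\eta\Psi$ for the derivative of $\Psi$ in its second variable in the direction $\eta$.

\begin{lemma}
\label{lem:tame}
Let $(x,\xi_0)$ be admissible and $y=\exp_x\xi_0$. For each $\eta\in T_xM$, the vector $\partial_\eta\Psi(w(\xi_0),\xi_0)$ is the value at $\Phi(y)$ of a field which is tame at $y$.
\end{lemma}

\begin{proof}
The zero field is tame, so assume that this vector is nonzero. Take a small product of complex balls around $(w(\xi_0),\xi_0)$ on which $\Psi$ is a submersion into $\cU_y$. By Proposition~\ref{prop:degree}(c), we have $G=F_y\circ\Psi$ on this set for every $f$. We work inside it.

Choose an $r$-dimensional real affine subspace through $(w(\xi_0),\xi_0)$ which contains the direction $(0,\eta)$, and on which $\Psi$ is a local diffeomorphism at that point. Let $V$ be the pushforward of the constant field $(0,\eta)$ from this subspace. Each $z$ near $\Phi(y)$ is $\Psi(\theta,\xi)$ for a point $(\theta,\xi)$ of the complexified subspace, which is real when $z$ is, and
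\[
    e^{sV}z=\Psi(\theta,\xi+s\eta).
\]
Now (T1) follows from Proposition~\ref{prop:degree}(a) and \eqref{eq:BW}, with $K'$ a real ball. For (T2), let $W'$ be a neighborhood of $z$. Choose small closed complex balls $\Theta$, $K'$, and $K$, centered at $\theta$, $\xi$, and $\xi+s\eta$, with $\Psi(\Theta\times K')\subset W'$. Then $W=\Psi(\Theta\times K)$ is a neighborhood of $e^{sV}z$, and \eqref{eq:BW} gives the required inequality.
\end{proof}

Curvature enters through the following subspaces.

\begin{defn}
Let $\cZ_y\subset T_yM$ be the space of vectors $\zeta$ whose parallel transport along every geodesic $\gamma\colon\R\to M$ with $\gamma(0)=y$ is a Jacobi field.
\end{defn}

\noindent If $W$ is a parallel Jacobi field, then $tW$ is a Jacobi field too. So $d\exp_y$ acts on $\cZ_y$ by radial parallel transport. In particular, if $\cZ_y=T_yM$ at a single point, then $\exp_y$ is a surjective local isometry and $M$ is flat.

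\begin{prop}
\label{prop:span}
The following holds for almost every $y\in M_0$. If a linear functional $\ell$ on $\R^r$ annihilates $V(\Phi(y))$ for every field $V$ which is tame at $y$, then $\nabla(\ell\circ\Phi)(y)\in\cZ_y$.
\end{prop}

\begin{proof}
The number of frequencies is the rank of a Hankel matrix, so it is lower semicontinuous on $TM$, and the admissible pairs form a Borel set. This set has full measure in each fiber over $M_0$, and hence in $TM$. The time-one geodesic flow followed by reversal of the velocity is a diffeomorphism of $TM$. By Fubini's theorem, for almost every $y$ and almost every unit speed geodesic $\gamma$ with $\gamma(0)=y$, the set
\[
    S=\{s\neq0 : (\gamma(s),-s\gamma'(s))\text{ is admissible}\}
\]
has full measure in $\R$. Fix such $y$ and $\gamma$, and put $f=\ell\circ\Phi$ and $\zeta=\nabla f(y)$. By continuity in $\gamma$, it suffices to show that the parallel transport of $\zeta$ along this geodesic is a Jacobi field.

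Let $s\in S$, and form $\Psi$ and $w$ at the pair $(x,\xi)=(\gamma(s),-s\gamma'(s))$. With $\tau=1-t/s$ we have $\gamma(t)=\exp_x\tau\xi$. The Jacobi fields vanishing at time $s$ are the fields $J(t)=\partial_\epsilon\exp_x(\tau(\xi+\epsilon\eta))|_{\epsilon=0}$ for $\eta\in T_xM$. For these, \eqref{eq:Psi} gives
\begin{equation}
\label{eq:jacobi}
    df(J(t))=\ell\big(\partial_\eta\Psi(\tau w(\xi),\xi)\big)+\tau\,\ell\big(\partial_\theta\Psi(\tau w(\xi),\xi)\,\partial_\eta w(\xi)\big).
\end{equation}
The Jacobi fields vanishing at one or the other of two nearby points of $S$ span all Jacobi fields along $\gamma$. So for every Jacobi field $J$ we can write
\[
    df(J(t))=a_J(t)+t\,b_J(t)
\]
with exponential sums $a_J$ and $b_J$. These are unique, and thus linear in $J$. When $J(s)=0$, the first term on the right of \eqref{eq:jacobi} is $a_J(t)+s\,b_J(t)$. It vanishes at $t=0$, by Lemma~\ref{lem:tame} and the hypothesis on $\ell$. Since $a_J(0)=\ip{\zeta,J(0)}$, we obtain
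\begin{equation}
\label{eq:relation}
    \ip{\zeta,J(0)}+s\,b_J(0)=0\qquad\text{whenever }s\in S\text{ and }J(s)=0.
\end{equation}

The Wronskian $\Omega(J_1,J_2)=\ip{J_1',J_2}-\ip{J_1,J_2'}$ is independent of $t$ and is a nondegenerate form on Jacobi fields. So there is a Jacobi field $W$ with $b_J(0)=\Omega(J,W)$ for all $J$. Let $Y$ be the Jacobi field with $Y(0)=0$ and $Y'(0)=\zeta$, so that $\Omega(J,Y)=-\ip{\zeta,J(0)}$. Evaluating the Wronskian at time $s$ turns \eqref{eq:relation} into
\[
    0=\Omega(J,sW-Y)=\ip{J'(s),\,sW(s)-Y(s)}.
\]
As $J'(s)$ is arbitrary, $Y(s)=sW(s)$ for $s\in S$, and hence for all $s$. Comparing the Jacobi equations for $Y$ and $W$ gives $2W'=0$. Thus $W$ is a parallel Jacobi field, and $W(0)=Y'(0)=\zeta$.
\end{proof}

To pass from (T1) to a derivative bound, we need two tools from one-variable analysis. The first is Nazarov's form of Tur\'an's lemma \cite{Nazarov}. For an exponential sum $p$ with at most $N$ terms and a subset $E$ of positive measure in an interval $I$, it states that
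\[
    \sup_I\abs p\leq\big(C\abs I/\abs E\big)^{N-1}\sup_E\abs p,
\]
with an absolute constant $C$. The second is the two-constants theorem. If a holomorphic function $H$ on the unit disc, with values in a Hilbert space, has norm at most $m$ on $(-1,1)$ and at most $m'\geq m$ everywhere, then
\begin{equation}
\label{eq:two}
    \norm{H(s)}\leq m\,(m'/m)^{\varpi(s)}.
\end{equation}
Here $\varpi(s)<1$ is the harmonic measure of the semicircle in the half disc containing $s$. It satisfies $\varpi(s)\leq C\abs{\operatorname{Im}s}$ for $\abs s\leq1/2$.

\begin{lemma}
\label{lem:remez}
For each nonempty open set $O\subset M$ there is a constant $C$ with $\norm f_\infty\leq C^N\norm f_{L^2(O)}$ for all $f\in\cF$.
\end{lemma}

\begin{proof}
The set $E\subset O$ on which $\abs f^2\leq2\norm f^2_{L^2(O)}/\vol(O)$ has volume at least $\vol(O)/2$. Use polar coordinates around a maximum point of $\abs f$. Some unit speed geodesic from this point spends time at least $c\vol(O)$ in $E$ during $[0,\diam M]$, where $c>0$ depends only on $(M,g)$. Apply Nazarov's inequality along it.
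\end{proof}

We regard a field $V$ near $\Phi(y)$ as a field near $y$ with no $u'$ component. Let $q$ be the squared Euclidean distance from $y$ in the coordinates $(u,u')$.

\begin{prop}
\label{prop:bernstein}
If $V$ satisfies \textup{(T1)} at $y$, then there are a neighborhood $O'\subset O_y$ of $y$ and a constant $C$ such that
\[
    \norm{e^{-Tq}\,Vf}_{L^2(O')}\leq C(N+T)\norm{e^{-Tq}f}_{L^2(O_y)}\qquad\text{for all }f\in\cF\text{ and }T\geq0.
\]
\end{prop}

\begin{proof}
Put $h=e^{-Tq}f$ and $m=\norm h_{L^2(O_y)}$. For small $O'$ and $\epsilon$, the map $H(s)=h\circ e^{\epsilon sV}$ is holomorphic from the unit disc to $L^2(O')$. For real $s$, a change of variables gives $\norm{H(s)}\leq Cm$. For complex $s$, condition (T1) and Lemma~\ref{lem:remez} give
\[
    \norm{H(s)}\leq e^{C(N+T)}\norm f_\infty\leq e^{C'(N+T)}m.
\]
By \eqref{eq:two}, we have $\norm{H(s)}\leq Cm$ on the circle $\abs s=1/(2(N+T))$. Cauchy's estimate then gives $\norm{Vh}_{L^2(O')}\leq C(N+T)m$. Finally, $e^{-Tq}\,Vf=Vh+T(Vq)h$.
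\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
We claim that for almost every $y$ there is a smooth real vector field $X$ on $M$ with $X(y)\neq0$ and
\begin{equation}
\label{eq:X}
    \norm{Xf}_{L^2}\leq CN\norm f_{L^2}\qquad\text{for all }f\in\cF.
\end{equation}
If $r<n$, cut off a coordinate field in one of the $u'$ directions. It annihilates $\cF$. If $r=n$, note that $\cZ_y\neq T_yM$ because $M$ is not flat. So Proposition~\ref{prop:span} provides a tame field which does not vanish at $\Phi(y)$. Cut it off and apply Proposition~\ref{prop:bernstein} with $T=0$.

Countably many such fields suffice to have no common zero outside a null set. We can therefore choose finitely many of them, $X_1,\dots,X_m$, so that the zero set of $p(x,\xi)=\sum_a\xi(X_a)^2$ in $S^*M$ has Liouville measure less than $\delta/2$. Fix $K$ so large that $b=(1+Kp)^{-1}$ has integral less than $\delta/2$, and let $A$ be an operator of order zero with principal symbol $\sqrt b$. None of these choices involves the eigenbasis.

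Since $b+Kp\geq1$, G\aa rding's inequality gives
\[
    \norm{A\phi_i}_{L^2}^2+\frac K{\lambda_i}\sum_a\norm{X_a\phi_i}_{L^2}^2\geq1-o(1)\qquad\text{as }i\to\infty.
\]
By Lemma~\ref{lem:geodesic} and \eqref{eq:X}, applied to real and imaginary parts, $\norm{X_a\phi_i}_{L^2}\leq CL_i$. If $c$ is small enough, it follows that $\norm{A\phi_i}_{L^2}^2\geq1/2$ for all large $i$ with $L_i\leq c\sqrt{\lambda_i}$. By \eqref{eq:weyl}, these indices have upper density at most $2\int b<\delta$.
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:density} with $\delta=1/2$, together with Example~\ref{ex:flat}.

\section{Manifolds Without a Euclidean Factor}
\label{sec:every}

A single eigenfunction may oscillate only in directions that the tame fields miss, so for Theorem~\ref{thm:every} we must control all directions. For $y\in M_0$, let $\cL_y\subset\R^r$ be the space of values at $\Phi(y)$ of the Lie algebra generated by the germs of fields tame at $y$. We first treat the case in which $\cL_y=\R^r$ at some point. We then show that the remaining case produces a parallel field.

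\subsection{The bracket generating case}

\begin{prop}
\label{prop:bracket}
Suppose that $\cL_y=\R^r$ for some $y\in M_0$. Then there is a constant $C$ such that $\lambda\leq CN^2$ for every nonzero $f\in\cF$ with $\Delta f=\lambda f$.
\end{prop}

\begin{proof}
Choose finitely many tame fields $V_a$ whose iterated brackets span $\C^r$ at each point of a complex ball $\cU$ around $\Phi(y)$. Take $\cU$ so small that (T2) holds on it for each $V_a$. The real flows $t\mapsto e^{tV_a}$ and $t\mapsto e^{\ii tV_a}$ come from a bracket generating family of real vector fields on $\cU\subset\R^{2r}$. By the Chow--Rashevskii theorem, every $z\in\cU$ is reached from $\Phi(y)$ by finitely many short arcs of these flows inside $\cU$. Hence $z\preceq\Phi(y)$ for all $z\in\cU$.

Let $\mathsf M(R)$ be the maximum of $\abs{F_y}$ on the closed complex ball of radius $R$ around $\Phi(y)$, and fix $R$ so that this ball lies in $\cU$. By compactness,
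\[
    \mathsf M(R)\leq C^N\,\mathsf M(R/4).
\]
We claim that $\mathsf M(R)\leq C^N\norm f_\infty$, and we may assume $\mathsf M(R)\geq\norm f_\infty$. For a point $a+\ii b$ of the smaller ball, with $a,b\in\R^r$, apply \eqref{eq:two} to $s\mapsto F_y(a+2sb)$ at $s=\ii/2$. With $\varpi=\varpi(\ii/2)<1$, this gives
\[
    \mathsf M(R/4)\leq\norm f_\infty^{1-\varpi}\,\mathsf M(R)^{\varpi}.
\]
The two displayed inequalities prove the claim. Thus all coordinate fields of $\R^r$ satisfy (T1). Since $f$ does not depend on $u'$, Proposition~\ref{prop:bernstein} gives a neighborhood $O'$ of $y$ with
\begin{equation}
\label{eq:gradient}
    \norm{e^{-Tq}\nabla f}_{L^2(O')}\leq C(N+T)\,m,\qquad\text{where }m=\norm{e^{-Tq}f}_{L^2(O_y)}.
\end{equation}

Fix a real $\chi\in C_c^\infty(O')$ which equals $1$ on $\{q\leq2\epsilon\}$ for some small $\epsilon>0$. The $L^2$ norm of $e^{-Tq}f$ on $O_y\cap\{q>2\epsilon\}$ is at most $Ce^{-2\epsilon T}\norm f_\infty$. By Lemma~\ref{lem:remez}, its norm on $\{q<\epsilon\}$ is at least $C^{-N}e^{-\epsilon T}\norm f_\infty$. Taking $T$ to be a large fixed multiple of $N$, we get $m\leq2\norm{\chi e^{-Tq}f}_{L^2}$. Integration by parts and \eqref{eq:gradient} now yield
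\[
    \frac{\lambda m^2}4\leq\lambda\int_M\chi^2e^{-2Tq}f^2=\int_M\ip[\big]{\nabla f,\nabla(\chi^2e^{-2Tq}f)}\leq CN^2m^2.\qedhere
\]
\end{proof}

\subsection{Constructing a parallel field}

The next three lemmas are purely Riemannian. The first two adapt to $\cZ$ familiar arguments about the nullity distribution of the curvature tensor $R$; compare \cite{Maltz}.

The space $\cZ_x$ is the common kernel of a family of linear maps depending smoothly on $(x,\xi)\in TM$, namely parallel transport along $\gamma(t)=\exp_xt\xi$ to time $1$, followed by $R(\cdot,\gamma')\gamma'$. At a given point, finitely many of these maps already cut out $\cZ_x$. It follows that $\cZ$ is closed in $TM$, that the set $M_1$ on which $\dim\cZ_x$ is smallest is open, and that $\cZ$ is a smooth subbundle over $M_1$. Also, for $\zeta\in\cZ_x$ we have $R(\zeta,\xi)\xi=0$ for all $\xi$. The form $\ip{R(\zeta,\cdot)\cdot,\cdot}$ is then alternating, so it vanishes by the Bianchi identity. By the symmetries of $R$,
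\begin{equation}
\label{eq:nullity}
    R(\zeta,\cdot)=0\quad\text{and}\quad R(\cdot,\cdot)\zeta=0\qquad\text{for }\zeta\in\cZ_x.
\end{equation}
We will twice use the fact that $\ip{W,J}$ is an affine function of $t$ when $W$ is a parallel Jacobi field and $J$ is any Jacobi field.

\begin{lemma}
\label{lem:leaves}
If $\zeta\in\cZ_x$, then parallel transport along $\alpha(t)=\exp_xt\zeta$ maps $\cZ_x$ onto $\cZ_{\alpha(t)}$.
\end{lemma}

\begin{proof}
For $p\in T_xM$ put $E_p=\cZ_x+\R p$, and let $h=\exp_x^*g-g_x$. Each $e\in E_p$ extends to a parallel Jacobi field along $t\mapsto\exp_xtp$. The fact just recalled then gives $h_p(e,\cdot)=0$. Fix $e\in E_p$ and $\eta\in T_xM$. For small $\epsilon$, the vector $e$ lies in $E_{p+\epsilon e}$ and is within $O(\epsilon)$ of $E_{p+\epsilon\eta}$. Hence
\[
    h_{p+\epsilon e}(e,\eta)=0\qquad\text{and}\qquad h_{p+\epsilon\eta}(e,e)=O(\epsilon^2).
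\]
The covariant acceleration of $\epsilon\mapsto\exp_x(p+\epsilon e)$ at $\epsilon=0$ has inner product $\partial_eh(e,\eta)-\frac12\partial_\eta h(e,e)=0$ with $(d\exp_x)_p\eta$. So it vanishes when $p$ is not a conjugate vector, and by density it vanishes for all $p$. It follows that $\exp_x$ restricts to a totally geodesic isometric immersion of each Euclidean space $E_p$.

Each of these flats contains $\alpha$. Their tangent spaces at $\alpha(t)$ are the parallel transports of the $E_p$, which cover $T_{\alpha(t)}M$. Every geodesic from $\alpha(t)$ therefore lies in one of the flats, and there the constant fields coming from $\cZ_x$ are parallel Jacobi fields. So $\cZ_x$ is transported into $\cZ_{\alpha(t)}$. In particular $\alpha'(t)\in\cZ_{\alpha(t)}$, and reversing $\alpha$ gives the opposite inclusion.
\end{proof}

Consequently, over $M_1$, covariant differentiation in a direction of $\cZ$ preserves $\cZ$. Thus $\cZ$ is tangent to a foliation of $M_1$, and a geodesic which starts tangent to a leaf remains in that leaf for all time.

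\begin{lemma}
\label{lem:local}
Suppose that a smooth function $\psi$ on a nonempty open subset of $M_1$ has nowhere vanishing gradient lying in $\cZ$. Then $\cZ$ has a nonzero parallel section on some ball.
\end{lemma}

\begin{proof}
We first show that, for any function $\psi$ on an open subset of $M_1$ with gradient in $\cZ$,
\begin{equation}
\label{eq:hessian}
    \nabla_X\nabla\psi=0\qquad\text{for }X\perp\cZ.
\end{equation}
The Hessian of $\psi$ preserves $\cZ$ and is symmetric, so it preserves $\cZ^\perp$. Suppose that it has an eigenvector $X\perp\cZ_x$ with eigenvalue $\kappa\neq0$. The maps $e_t(y)=\exp_y(t\nabla\psi(y))$ move each point within its leaf. They therefore induce the holonomy of the foliation, and $de_t$ gives an isomorphism on the normal bundle $TM/\cZ$. On the other hand, $de_t(X)$ is the Jacobi field with initial data $(X,\kappa X)$ along a geodesic tangent to $\cZ$. By \eqref{eq:nullity}, it is $1+\kappa t$ times a parallel field, and it vanishes at $t=-1/\kappa$. This contradiction proves \eqref{eq:hessian}.

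Now shrink the domain of $\psi$ so that the distribution $\cH$ spanned by the sections of $\cZ^\perp$ and their iterated brackets has constant rank. It is involutive, and $\psi$ is constant along it, so $0\neq\cH^\perp\subset\cZ$. By the Frobenius theorem, $\cH^\perp$ is locally spanned by the gradients of functions $\psi'$ which are constant along $\cH$. Each of these satisfies \eqref{eq:hessian}. By \eqref{eq:nullity}, the fields $X$ with $\nabla_X\nabla\psi'=0$ are closed under brackets. So the Hessian of $\psi'$ annihilates $\cH$, and by symmetry it takes values in $\cH^\perp$. Hence $\cH^\perp$ is a parallel subbundle. It is flat by \eqref{eq:nullity}, so it has a parallel frame on a small ball.
\end{proof}

For a metric which is only smooth, a local parallel field need not continue. It does continue if it lies in $\cZ$.

\begin{lemma}
\label{lem:global}
If $\cZ$ has a nonzero parallel section $Z$ on a ball $O$, then the universal cover of $M$ has a nonzero parallel vector field.
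\end{lemma}

\begin{proof}
Write $Z=\nabla\beta$ on $O$ and fix $x\in O$. Let $\gamma$ be a unit speed geodesic with $\gamma(0)=x$. We claim that, for each $t$, the parallel transport of $Z(x)$ to $\gamma(t)$ extends to a parallel field near $\gamma(t)$.

Choose $s\neq t$ close to $0$ such that $\gamma(s)$ and $\gamma(t)$ are not conjugate along $\gamma$. Points $y$ near $\gamma(s)$ and $p$ near $\gamma(t)$ are then joined by a unique geodesic $\sigma\colon[0,1]\to M$ close to the given segment, and $\sigma$ depends smoothly on $(y,p)$. Let $W_\sigma$ be the parallel transport of $Z(y)$ along $\sigma$, which is a Jacobi field. Define
\[
    b(y,p)=\beta(y)+\ip{Z(y),\sigma'(0)}.
\]
Under a variation of $(y,p)$ with Jacobi field $J$, the derivative of $b$ is
\[
    \ip{Z(y),J(0)}+\ip{Z(y),J'(0)}=\ip{W_\sigma(1),J(1)},
\]
because $\ip{W_\sigma,J}$ is affine. So $b$ depends only on $p$, and $\nabla b(p)=W_\sigma(1)$ for every $\sigma$ in the family ending at $p$. Applying this to slightly shortened segments shows that $\nabla_{\sigma'(1)}\nabla b=0$. For fixed $p$, the vectors $\sigma'(1)$ fill an open subset of $T_pM$. Hence $\nabla b$ is parallel, which proves the claim.

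Consider the space of germs of parallel vector fields on $M$, and let $\widehat M$ be the component containing the germ of $Z$ at $x$. A parallel field on a connected open set is determined by one value, so $\widehat M$ is Hausdorff. Give it the metric which makes $\widehat M\to M$ a local isometry. By the claim, all geodesics from the base point of $\widehat M$ are defined for all time. By the Hopf--Rinow theorem, $\widehat M$ is complete, and so it covers $M$. Its tautological parallel field lifts to the universal cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
The set $M_0\cap M_1$ is open and nonempty. Choose a point $y$ in it at which $d=\dim\cL_y$ is largest, and suppose that $d<r$. Take $d$ fields in the Lie algebra generated by the tame fields whose values span $\cL_y$. Tameness is an open condition, so by maximality their values at $\Phi(y')$ span $\cL_{y'}$ for all $y'$ near $y$. In particular, they span an involutive distribution near $\Phi(y)$. The Frobenius theorem gives a function $\psi_0$ near $\Phi(y)$ whose differential is nowhere zero and annihilates this distribution. By Proposition~\ref{prop:span}, the gradient of $\psi_0\circ\Phi$ lies in $\cZ$ almost everywhere near $y$, and hence everywhere near $y$. Lemmas~\ref{lem:local} and~\ref{lem:global} now give a nonzero parallel field on the universal cover, contrary to our hypothesis.

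Therefore $\cL_y=\R^r$. If $L_i$ is finite, then by Lemma~\ref{lem:geodesic} the real or the imaginary part of $\phi_i$ is a nonzero eigenfunction in $\cF$ of order at most $2L_i$. Proposition~\ref{prop:bracket} gives $\lambda_i\leq CL_i^2$, with $C$ depending only on $(M,g)$.
\end{proof}

\end{document}
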